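\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\W}{\mathscr{W}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hto}{\nrightarrow}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Hom}{Hom}
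\DeclareMathOperator{\colim}{colim}

\title{A short proof of the linearity of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ponto--Shulman linearity theorem in its most general form, for derivator bicategories. The theorem says that absolute weighted colimits preserve dualizability, and that the trace on such a colimit is a linear combination of traces on the objects of the diagram. Our proof computes the trace from a dual basis, which satisfies only one of the two triangle identities. As a result it needs no framed bicategories, no base change objects, and none of the unit coherence of the bicategory of profunctors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that an endomorphism of a colimit is glued together from endomorphisms of the pieces. How is its trace related to theirs? The answer is familiar in several cases.
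\begin{enumerate}
\item For endomorphisms $f$ and $g$ of finite-dimensional vector spaces,
\[\tr(f\oplus g)=\tr(f)+\tr(g).\]
\item If $f$ is an endomorphism of a finite-dimensional rational representation $X$ of a finite group $G$, then the induced map on coinvariants has trace
\[\frac1{\#G}\sum_{g\in G}\tr(f\circ X_g).\]
\item If a self-map $f$ of a finite CW complex $Y$ preserves a subcomplex $X$, then the induced self-map of $Y/X$ has reduced Lefschetz number $L(f)-L(f|_X)$.
\end{enumerate}
Each answer is a linear combination of traces whose coefficients do not depend on the diagram. Ponto and Shulman~\cite{PS16} showed that this is a general feature of \emph{absolute} colimits. They proved it for symmetric monoidal categories, then for monoidal derivators, which capture homotopy colimits, and finally for derivator bicategories, which also capture noncommutative traces. The last version contains the other two. We state it now and recall the terminology below.

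\begin{thm}[Ponto--Shulman]\label{thm:main}
Let $\W$ be a closed derivator bicategory with a shadow, and let $A$ be a small category. Suppose that $\Phi\in\W(R,R)(A\op)$ is absolute, and that $X\in\W(R,S)(A)$ has each $X_a$ right dualizable. Then $\colim^\Phi(X)$ is right dualizable. If moreover $\Phi$ has a coefficient decomposition with coefficients $\phi_{[\alpha]}$, then for any $1$-cell $P\in\W(S,S)(\one)$ and any $f\colon X\to X\odot P$ we have
\[\tr(\colim^\Phi(f))=\sum_{[\alpha]}\tr(f_a\circ X_\alpha)\circ\phi_{[\alpha]},\]
where $[\alpha]$ runs over conjugacy classes of endomorphisms $\alpha\colon a\to a$ in $A$.
\end{thm}

The proof in~\cite{PS16} has three ingredients. The first is a bicategory of profunctors in $\W$, built as in~\cite{GPS14}. The second is the composition theorem for traces~\cite[Prop.~7.5]{PS13}, which factors the trace of $\colim^\Phi(f)$ through the ``coefficient vector'' of $\Phi$. The third is a ``component lemma'' identifying the other factor. For ordinary monoidal categories this argument is already brief. In general, the component lemma rests on a theory of shadows on framed bicategories and on calculations with base change objects, which take up~\cite[\S\S13--15]{PS16}.

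We start instead from a fact of linear algebra. To compute a trace one does not need a basis, but only vectors $x_i$ and functionals $x_i^*$ such that $x=\sum_i x_i\,x_i^*(x)$ for all $x$. In categorical terms, \emph{one} triangle identity is enough. This simplifies the argument in two ways. First, the unit profunctor has to act on one side only, and we never need to know that this action is invertible or coherent. Second, $X$ need not be dualized in a bicategory of profunctors. The unit of an ordinary adjunction serves instead, and its components can be read off directly. The theorem then follows from three diagrams. The only nontrivial result we quote is base change for Kan extensions along (op)fibrations.

The statement, its definitions, and the plan of factoring through the coefficient vector are all due to Ponto and Shulman. The second of our three diagrams is a one-sided form of the chase behind their composition theorem, and the formula for the dual of a composite is standard; see~\cite{MS06}. Coends and profunctors in derivators come from~\cite{GPS14}. For monoidal derivators, objectwise duals of diagrams appear in~\cite[Lemma~11.5]{GPS14} and in the work of Gallauer~\cite{Gal14}, who uses an external hom that he credits to Ayoub. Gallauer also proves a form of the component lemma, deducing it from the functoriality of an ``external trace''. May's additivity theorem~\cite{May01} has further proofs for stable $\infty$-categories, by Ramzi~\cite{Ram21} and by Carmeli, Cnossen, Ramzi and Yanovski~\cite{CCRY22}. Ramzi likewise factors the trace through Hochschild homology and evaluates on the classes of endomorphisms. These results concern symmetric monoidal traces, and we know of no proof of Theorem~\ref{thm:main} in full other than the original one. Finding the coefficients of particular weights is a separate problem, treated in~\cite{PS16,Gal14}; apart from one example, we do not take it up.

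The paper is organized as follows. In \S\ref{sec:traces} we show that dual bases compute traces. In \S\ref{sec:coends} we set up coends, and in \S\ref{sec:duals} we construct the dual of a diagram. The theorem is proved in \S\ref{sec:linearity} and specialized to monoidal derivators and categories in \S\ref{sec:examples}.

\section{Traces in bicategories}\label{sec:traces}

We write the composite $M\odot N$ of $1$-cells $M\colon R\hto S$ and $N\colon S\hto T$ simply as $MN$, and reserve $\circ$ for vertical composition. The unit $1$-cell of $R$ is $\I_R$, and we suppress associativity and unit isomorphisms. In diagrams we often label a whiskered $2$-cell, or its shadow, by the name of the $2$-cell alone.

A \textbf{shadow}~\cite[Defn.~4.1]{PS13} consists of functors $\sh{-}$ from the categories of endo-$1$-cells to a fixed category, with natural isomorphisms $\theta\colon\sh{MN}\to\sh{NM}$. The axioms say that $\theta$ is the identity if $M$ or $N$ is a unit, and that rotating two $1$-cells one at a time is the same as rotating them together:
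\begin{equation}\label{eq:rotate}
\Big(\sh{MNK}\xto{\theta}\sh{KMN}\xto{\theta}\sh{NKM}\Big)=\Big(\sh{MNK}\xto{\theta}\sh{NKM}\Big).
\end{equation}
(They imply $\theta^2=\id$, so the direction of rotation in this axiom is immaterial.)

\begin{defn}
A \textbf{dual basis} for $C\colon R\hto S$ is a $1$-cell $D\colon S\hto R$ with $2$-cells $\eta\colon\I_R\to CD$ and $\ep\colon DC\to\I_S$ such that $(C\ep)\circ(\eta C)=\id_C$. It is a \textbf{duality} if also $(\ep D)\circ(D\eta)=\id_D$, and then $C$ is \textbf{right dualizable}.
\end{defn}

Given a duality, the \textbf{trace} of $g\colon C\to CP$ is the composite
\begin{equation}\label{eq:trace}
\sh{\I_R}\xto{\eta}\sh{CD}\xto{g}\sh{CPD}\xto{\theta}\sh{DCP}\xto{\ep}\sh{P}.
\end{equation}

Call a $2$-cell $e\colon MC\to U$ \textbf{universal} if $k\mapsto e\circ(kC)$ is a bijection $\Hom(V,M)\to\Hom(VC,U)$ for all $V$. In a closed bicategory there is a universal $2$-cell for every $C$ and $U$, whose $M$ is the internal hom. If $(D,\eta,\ep)$ is a duality, then $U\ep\colon UDC\to U$ is universal for every $U$, with inverse bijection $h\mapsto(hD)\circ(V\eta)$.

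The next lemma is the categorical form of the classical dual basis lemma for projective modules.

\begin{lem}[The dual basis lemma]\label{lem:basis}
In a closed bicategory with a shadow, suppose that $C$ has a dual basis $(D,\eta,\ep)$. Then every universal $\ep'\colon D'C\to\I_S$ is part of a duality, so that $C$ is right dualizable. Moreover, the trace of any $g\colon C\to CP$ is given by~\eqref{eq:trace} for the dual basis $(D,\eta,\ep)$.
\end{lem}

\begin{proof}
Write $\ep=\ep'\circ(kC)$ with $k\colon D\to D'$, and put $\eta'=(Ck)\circ\eta$. Then $(C\ep')\circ(\eta'C)=(C\ep)\circ(\eta C)=\id_C$. For $z=(\ep'D')\circ(D'\eta')$, interchange gives
\[\ep'\circ(zC)=\ep'\circ(D'C\ep')\circ(D'\eta'C)=\ep',\]
so $z=\id$ by universality. Thus $(D',\eta',\ep')$ is a duality. By naturality of $\theta$ we can slide $k$ from one end of~\eqref{eq:trace} to the other, so this composite is the same for $(D,\eta,\ep)$ as for $(D',\eta',\ep')$.
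\end{proof}

\section{Coends in derivator bicategories}\label{sec:coends}

We follow the conventions of~\cite{Gro13} for derivators. Restriction along a functor $u$ is written $u^*$, with left adjoint $u_!$. The terminal category is $\one$, and $\pi$ denotes any projection. Isomorphisms in a derivator are detected objectwise, and a colimit over a category with a terminal object is evaluation at that object. We also use \textbf{base change}~\cite[Prop.~1.24]{Gro13}: for a pullback square of small categories
\[\xymatrix@R=1.4pc{J'\ar[r]^{v}\ar[d]_{u'}&J\ar[d]^{u}\\ B'\ar[r]_{w}&B}\]
in which $u$ is an opfibration or $w$ is a fibration, the canonical map $u'_!v^*\to w^*u_!$ is invertible.

A \textbf{derivator bicategory} $\W$ is defined like a bicategory, but with hom-derivators $\W(R,S)$, with morphisms of derivators for composition and units, and with modifications for the constraints~\cite[\S11]{PS16}. Diagrams $M$ and $N$ of shapes $J$ and $J'$ have an external composite $M\boxtimes N$ of shape $J\times J'$, obtained by restricting both to the product and composing. It is required to be cocontinuous, that is, to commute with left Kan extensions in each variable. When $\W$ is \textbf{closed}, each functor $-\boxtimes N$ has a right adjoint, and this is all we use of closedness. A \textbf{shadow} on $\W$ consists of cocontinuous morphisms $\W(R,R)\to\T$ to a derivator $\T$, with modifications $\theta$ satisfying the axioms above.

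Thus each small category $J$ gives an ordinary bicategory $\W_J$ with a shadow in $\T(J)$, and this structure is respected by restriction along functors and natural transformations. By a $1$-cell of $\W$ we mean one of $\W_\one$. From now on $\W$ is closed and has a shadow.

The twisted arrow category $\tw(A)$ has the arrows of $A$ as objects, and a morphism $\alpha\to\alpha'$ is a factorization $\alpha'=\beta\alpha\beta'$. Taking target and source gives a discrete opfibration $p\colon\tw(A)\to A\times A\op$, so $p\op$ is a discrete fibration. The \textbf{coend} of a diagram $M$ of shape $A\op\times A$, possibly with further parameters, is
\[\textstyle\int^AM=\pi_!(p\op)^*M.\]
It comes with a cocone $(p\op)^*M\to\pi^*\int^AM$, whose component at $\id_a$ is the \textbf{coprojection} $\iota_a\colon M_{a,a}\to\int^AM$. For $\alpha\colon a\to b$, the span $\id_a\leftarrow\alpha\to\id_b$ in $\tw(A)\op$ shows that
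\begin{equation}\label{eq:dinat}
\textstyle\iota_a\circ M_{\alpha,a}=\iota_b\circ M_{b,\alpha}\colon M_{b,a}\to\int^AM.
\end{equation}

A \textbf{profunctor} $H\colon(B,T)\hto(A,R)$ is an object of $\W(T,R)(B\times A\op)$, and we abbreviate $(\one,R)$ to $R$. The composite of $H$ with a profunctor $K$ out of $(A,R)$ is $HK=\int^A(H\boxtimes K)$. The shadow $\sh{H}\in\T(\one)$ of an endo-profunctor is the coend of its image in $\T$. In particular, a diagram $X\in\W(R,S)(A)$ is a profunctor $(A,R)\hto S$, a \textbf{weight} $\Phi\in\W(R,R)(A\op)$ is a profunctor $R\hto(A,R)$, and the \textbf{weighted colimit} is
\[\colim^\Phi(X)=\Phi X.\]

\begin{lem}\label{lem:words}
Profunctors have natural isomorphisms $(HK)L\cong H(KL)$ and $\theta\colon\sh{HK}\cong\sh{KH}$. These satisfy the pentagon axiom and~\eqref{eq:rotate}, and are compatible with the unit isomorphisms for the $1$-cells $\I_R$. They commute with coprojections and the corresponding isomorphisms of $\W_\one$.
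\end{lem}

\begin{proof}
Let $M$ have shape $J\times B$ and $L$ have shape $B$. Call $M\to\pi^*L$ a \emph{colimit cocone} if its adjunct is invertible. Maps out of $L$ are then determined by their composites with it. By base change, colimit cocones are preserved by restriction in $B$. By cocontinuity, they are preserved by external composition and by the shadow. Since left adjoints compose, a colimit cocone over $J$ followed by one over $J'$ is a colimit cocone over $J\times J'$.

Consider a composable word $H_1\cdots H_n$. Let $J$ be the product of the categories $\tw(A_i)\op$, one for each joint $A_i$ between adjacent letters, and let $B$ be the product of the two outer shapes. Restricting every letter to $J\times B$ gives a composable word in $\W_{J\times B}$. By the first paragraph and induction, each bracketing of $H_1\cdots H_n$ is the vertex of a colimit cocone on the same bracketing of the restricted word. The same holds for the shadow of a cyclically composable word, with one more joint between $H_n$ and $H_1$ and with $B=\one$.

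Define the associativity isomorphisms and $\theta$ as the unique maps that correspond, under these cocones, to those of $\W_{J\times B}$. The cocones are natural in each letter, and when a word is substituted for a letter, the cocone of the long word factors through that of the short one. So each required identity, precomposed with a cocone, follows from the same identity in $\W_{J\times B}$. Evaluating the cocones at identity arrows gives the last claim.
\end{proof}

We therefore omit brackets, and write $\iota$ for the coprojection at one or several joints.

The \textbf{unit profunctor} $\I_A\colon(A,R)\hto(A,R)$ is $p_!\pi^*\I_R$. It comes with a map $\nu\colon\pi^*\I_R\to p^*\I_A$, whose component at $\alpha\colon a\to b$ we denote by $\widehat\alpha\colon\I_R\to(\I_A)_{b,a}$. The next lemma contains all we need to know about it.

\begin{lem}\label{lem:action}
For $V\colon T\hto(A,R)$ there is a map $\rho_V\colon V\I_A\to V$, natural in $V$, such that $\rho_{UV}=U\rho_V$ for every $1$-cell $U$ of $\W$. For each $\alpha\colon a\to b$, the composite
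\[V_b\xto{V_b\widehat\alpha}V_b(\I_A)_{b,a}\xto{\iota_b}(V\I_A)_a\xto{(\rho_V)_a}V_a\]
is $V_\alpha$.
\end{lem}

\begin{proof}
Form the pullback
\[\xymatrix@C=3.5pc@R=1.6pc{
E\ar[r]^-{(v,m_1)}\ar[d]_{(m_2,r)}&A\op\times\tw(A)\ar[d]^{1\times p}\\
\tw(A)\op\times A\op\ar[r]_-{p\op\times1}&A\op\times A\times A\op.}\]
An object of $E$ is a composable pair $a\xto{\alpha}b\xto{\beta}c$, which $m_1,m_2,r,v$ send to $\alpha,\beta,a,c$ respectively. Restricting $\nu$ along $m_1$, and the cocone of $V\I_A$ along $(m_2,r)$, gives
\[\xi_V\colon v^*V\longrightarrow v^*V\odot(pm_1)^*\I_A\longrightarrow r^*(V\I_A).\]
By cocontinuity, $V\boxtimes\I_A\cong(1\times p)_!(V\boxtimes\pi^*\I_R)$. Hence, by base change, the adjunct $r_!v^*V\to V\I_A$ of $\xi_V$ is invertible.

The composites $\beta\alpha$ form a natural transformation $\gamma\colon v\to r$ of functors $E\to A\op$. Let $\rho_V$ be the unique map such that
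\[r^*\rho_V\circ\xi_V=\gamma^*\colon v^*V\to r^*V.\]
Both $\xi_V$ and $\gamma^*$ are natural in $V$ and commute with composition by $U$, so the same is true of $\rho_V$. The last claim is the defining equation evaluated at $(\alpha,\id_b)$.
\end{proof}

\section{Duals of diagrams}\label{sec:duals}

Fix $X\colon(A,R)\hto S$ with each $X_a$ right dualizable. We now assemble the duals of the $X_a$ into a diagram.

\begin{lem}\label{lem:dual}
There are a profunctor $Y\colon S\hto(A,R)$, a map $e\colon YX\to\I_S$, and maps $u_H\colon H\to HXY$, natural in $H\colon(B,T)\hto(A,R)$, with the following properties.
\begin{enumerate}
\item\label{it:triangle} $(HXe)\circ(u_HX)=\id_{HX}$, and $u_{KH}=Ku_H$ for every profunctor $K$ into $(B,T)$.
\item\label{it:point} Each $e_a=e\circ\iota_a\colon Y_aX_a\to\I_S$ is part of a duality $(Y_a,\eta_a,e_a)$ for $X_a$.
\item\label{it:comp} The component $(u_H)_{b,a}$ is the composite
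\[H_{b,a}\xto{H_{b,a}\eta_a}H_{b,a}X_aY_a\xto{\iota_aY_a}(HX)_bY_a.\]
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $(B,T)$, the functor $H\mapsto HX$ is the composite of the left adjoints $-\boxtimes X$, $(1\times p\op)^*$ and $\pi_!$. So it has a right adjoint $G$, with counit $\delta_U\colon(GU)X\to U$. We claim that for all $b$ and $a$ the $2$-cell
\begin{equation}\label{eq:univ}
(\delta_U)_b\circ\iota_a\colon(GU)_{b,a}X_a\to U_b
\end{equation}
is universal.

Given a $1$-cell $V\colon T\hto R$, put $V'=(b,a)_!V$. By cocontinuity, $V'\boxtimes X$ is the left Kan extension of $V\boxtimes X$ along $(b,a,-)\colon A\to B\times A\op\times A$. The pullback of this functor along the fibration $1\times p\op$ has domain $A/a$, which has the terminal object $\id_a$. So base change gives
\[V'X\cong b_!\colim_{A/a}\big((V\boxtimes X)|_{A/a}\big)\cong b_!(VX_a).\]
The inverse of this isomorphism is adjunct to $VX_a\to V'_{b,a}X_a\xto{\iota_a}(V'X)_b$, where the first map comes from the unit of $(b,a)_!\dashv(b,a)^*$. Therefore the bijection
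\[\Hom(V,(GU)_{b,a})\cong\Hom(V',GU)\cong\Hom(V'X,U)\cong\Hom(VX_a,U_b)\]
sends $k$ to $(\delta_U)_b\circ\iota_a\circ(kX_a)$. This proves the claim.

Taking $(B,T)=S$, put $Y=G\I_S$ and $e=\delta_{\I_S}$. Each $e_a$ is universal by the claim, so (\ref{it:point}) follows from Lemma~\ref{lem:basis}.

For general $U$, let $\mu\colon UY\to GU$ be adjunct to $Ue\colon UYX\to U$. Precomposing~\eqref{eq:univ} with $\mu_{b,a}X_a$ gives $U_be_a$, which is also universal, by (\ref{it:point}). Hence every $\mu_{b,a}$ is invertible, and so is $\mu$. In other words, $H\mapsto HX$ is left adjoint to $U\mapsto UY$, with counit $Ue$. Let $u$ be the unit of this adjunction.

The first equation in (\ref{it:triangle}) is a triangle identity of the adjunction, and it determines $u_H$ uniquely. Since $Ku_H$ satisfies the equation that determines $u_{KH}$, the two are equal. Finally, restricting the first equation to $b$ and precomposing with $\iota_a$ gives
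\[\big((HX)_be_a\big)\circ\big((u_H)_{b,a}X_a\big)=\iota_a.\]
Transposing across the duality for $X_a$ yields (\ref{it:comp}).
\end{proof}

\section{Linearity in derivator bicategories}\label{sec:linearity}

It remains to recall the hypotheses on the weight.

\begin{defn}\label{def:weight}
A \textbf{dual basis} for a weight $\Phi\colon R\hto(A,R)$ is a profunctor $\Psi\colon(A,R)\hto R$ with maps $\eta\colon\I_R\to\Phi\Psi$ and $\ep\colon\Psi\Phi\to\I_A$ such that
\[\Phi\xto{\eta\Phi}\Phi\Psi\Phi\xto{\Phi\ep}\Phi\I_A\xto{\rho_\Phi}\Phi\]
is the identity. The weight is \textbf{absolute} if it has a dual basis that also satisfies the mirror-image identity for $\Psi$. The \textbf{coefficient vector} is
\[c_\Phi\colon\sh{\I_R}\xto{\eta}\sh{\Phi\Psi}\xto{\theta}\sh{\Psi\Phi}\xto{\ep}\sh{\I_A}.\]
\end{defn}

We will not use the mirror-image identity. An endomorphism $\alpha\colon a\to a$ in $A$ determines a map
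\[[\alpha]\colon\sh{\I_R}\xto{\widehat\alpha}\sh{(\I_A)_{a,a}}\xto{\iota_a}\sh{\I_A}.\]
By~\eqref{eq:dinat} we have $[\alpha\beta]=[\beta\alpha]$ whenever both composites are defined, so $[\alpha]$ depends only on the \textbf{conjugacy class} of $\alpha$, meaning its class under the equivalence relation generated by $\alpha\beta\sim\beta\alpha$. A \textbf{coefficient decomposition} of $\Phi$, defined when $\T$ is semi-additive, is an expression of $c_\Phi$ as a finite sum
\[c_\Phi=\sum_{[\alpha]}[\alpha]\circ\phi_{[\alpha]},\qquad\phi_{[\alpha]}\colon\sh{\I_R}\to\sh{\I_R}.\]

\begin{rmk}
These are the definitions of~\cite{PS16}, written out. There, absoluteness means right dualizability as a profunctor, and $c_\Phi$ is the trace of $\id_\Phi$. The associativity and shadow isomorphisms used there are assembled from the cocontinuity and Fubini maps, so they are those of Lemma~\ref{lem:words}. The right unit constraint is built from the same pullback and the same transformation $\gamma$ as $\rho$; see~\cite[Appendix~B]{GPS14} and~\cite[\S15]{PS16}. Finally, $[\alpha]$ is defined there by using base change to present $\sh{\I_A}$ as a colimit of copies of $\sh{\I_R}$ over the pullback of $\tw(A)$ and $\tw(A)\op$, and taking the coprojection at $(\alpha,\id_a)$. That coprojection is $\iota_a\circ\sh{\widehat\alpha}$.
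\end{rmk}

Keep $X$, $Y$, $e$ and $u$ as in \S\ref{sec:duals}, and put
\[\bar e=e\circ(\rho_YX)\colon Y\I_AX\to\I_S.\]
For $f\colon X\to XP$, define $\tau_f$ to be the composite
\[\sh{\I_A}\xto{u}\sh{\I_AXY}\xto{f}\sh{\I_AXPY}\xto{\theta}\sh{Y\I_AXP}\xto{\bar e}\sh{P}.\]

\begin{thm}\label{thm:factor}
Let $X\colon(A,R)\hto S$ have each $X_a$ right dualizable, and let $f\colon X\to XP$.
\begin{enumerate}
\item\label{it:factor} If the weight $\Phi$ has a dual basis, then $\Phi X$ is right dualizable and
\[\tr(\Phi f)=\tau_f\circ c_\Phi.\]
\item\label{it:local} For every $\alpha\colon a\to a$ in $A$, we have $\tau_f\circ[\alpha]=\tr(f_a\circ X_\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{it:factor}) Put $C=\Phi X$ and $D=Y\Psi$, and define
\[\eta_C\colon\I_R\xto{\eta}\Phi\Psi\xto{u_\Phi\Psi}CD,\qquad
\ep_C\colon DC\xto{Y\ep X}Y\I_AX\xto{\bar e}\I_S.\]
To see that this is a dual basis for $C$, consider the diagram
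\[\xymatrix@C=2.6pc{
\Phi X\ar[r]^-{\eta}&\Phi\Psi\Phi X\ar[r]^-{\ep}\ar[d]_{u_\Phi}&\Phi\I_AX\ar[r]^-{\rho_\Phi}\ar[d]_{u_\Phi}&\Phi X\ar[d]_{u_\Phi}\ar[dr]^{\id}\\
&CY\Psi\Phi X\ar[r]_-{\ep}&CY\I_AX\ar[r]_-{\rho_Y}&CYX\ar[r]_-{e}&C.}\]
The left square commutes by interchange. The right square commutes because $\rho$ is natural and $\rho_{CY}=C\rho_Y$. The triangle commutes by Lemma~\ref{lem:dual}(\ref{it:triangle}). The top row is the identity by Definition~\ref{def:weight}. Hence the lower route, which is $(C\ep_C)\circ(\eta_CC)$, is the identity.

By Lemma~\ref{lem:basis}, $C$ is right dualizable, and $\tr(\Phi f)$ is $\sh{\eta}$ followed by the route along the top and right of the next diagram.
\[\xymatrix@C=1.5pc{
\sh{\Phi\Psi}\ar[r]^-{u}\ar[d]_{\theta}&\sh{\Phi XY\Psi}\ar[r]^-{f}\ar[d]_{\theta}&\sh{\Phi XPY\Psi}\ar[d]_{\theta}\ar[dr]^{\theta}\\
\sh{\Psi\Phi}\ar[r]^-{u}\ar[d]_{\ep}&\sh{\Psi\Phi XY}\ar[r]^-{f}\ar[d]_{\ep}&\sh{\Psi\Phi XPY}\ar[r]^-{\theta}\ar[d]_{\ep}&\sh{Y\Psi\Phi XP}\ar[d]^{\ep}\\
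\sh{\I_A}\ar[r]_-{u}&\sh{\I_AXY}\ar[r]_-{f}&\sh{\I_AXPY}\ar[r]_-{\theta}&\sh{Y\I_AXP}\ar[r]_-{\bar e}&\sh{P}}\]
The upper squares commute by naturality of $\theta$, together with $\Psi u_\Phi=u_{\Psi\Phi}$. The triangle is~\eqref{eq:rotate}. The lower squares commute by naturality of $u$, interchange, and naturality of $\theta$, respectively. Preceded by $\sh{\eta}$, the route along the left and bottom is $\tau_f\circ c_\Phi$.

(\ref{it:local}) Write $N=(\I_A)_{a,a}$, and take the coprojection at $a$ in every joint:
\[\xymatrix@C=1.5pc{
\sh{N}\ar[r]^-{\eta_a}\ar[d]_{\iota}&\sh{NX_aY_a}\ar[r]^-{f_a}\ar[d]_{\iota}&\sh{NX_aPY_a}\ar[r]^-{\theta}\ar[d]_{\iota}&\sh{Y_aNX_aP}\ar[d]^{\iota}\\
\sh{\I_A}\ar[r]_-{u}&\sh{\I_AXY}\ar[r]_-{f}&\sh{\I_AXPY}\ar[r]_-{\theta}&\sh{Y\I_AXP}\ar[r]_-{\bar e}&\sh{P}.}\]
The squares commute by Lemma~\ref{lem:dual}(\ref{it:comp}), naturality of $\iota$, and Lemma~\ref{lem:words}, respectively. Preceded by $\sh{\widehat\alpha}$, the lower route is $\tau_f\circ[\alpha]$. On the upper route we can slide $\widehat\alpha\colon\I_R\to N$ to the end of the row by naturality. There Lemma~\ref{lem:action} and~\eqref{eq:dinat} give
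\[\bar e\circ\iota\circ(Y_a\widehat\alpha X_a)=e\circ\iota_a\circ(Y_\alpha X_a)=e_a\circ(Y_aX_\alpha).\]
Thus $\tau_f\circ[\alpha]$ is the composite
\[\sh{\I_R}\xto{\eta_a}\sh{X_aY_a}\xto{f_a}\sh{X_aPY_a}\xto{\theta}\sh{Y_aX_aP}\xto{X_\alpha}\sh{Y_aX_aP}\xto{e_a}\sh{P}.\]
By naturality of $\theta$, this is the trace of $(X_\alpha P)\circ f_a$, which equals $f_a\circ X_\alpha$ because $f$ is a map of diagrams.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An absolute weight has a dual basis, so Theorem~\ref{thm:factor} shows that $\colim^\Phi(X)$ is right dualizable and that
\[\tr(\colim^\Phi(f))=\tau_f\circ\sum_{[\alpha]}[\alpha]\circ\phi_{[\alpha]}=\sum_{[\alpha]}\tr(f_a\circ X_\alpha)\circ\phi_{[\alpha]}.\qedhere\]
\end{proof}

\section{Examples}\label{sec:examples}

A closed symmetric monoidal derivator is a closed derivator bicategory with one object. The identity is a shadow on it, with $\theta$ the symmetry, and~\eqref{eq:trace} is the usual trace. So Theorem~\ref{thm:main} includes the linearity theorem for monoidal derivators. For ordinary categories, the coefficient decomposition comes for free.

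\begin{cor}
Let $\V$ be a closed, cocomplete, semi-additive symmetric monoidal category with unit $\I$, let $A$ be finite, and let $\Phi\colon A\op\to\V$ be absolute. There are scalars $\phi_{[\alpha]}\in\V(\I,\I)$ with the following property. If $X\colon A\to\V$ has each $X_a$ dualizable, then $\colim^\Phi(X)$ is dualizable, and for all $f\colon X\to X$ we have
\[\tr(\colim^\Phi(f))=\sum_{[\alpha]}\phi_{[\alpha]}\tr(X_\alpha\circ f_a).\]
\end{cor}

\begin{proof}
Here $\sh{\I_A}=\int^aA(a,a)\cdot\I$ is a finite biproduct of copies of $\I$, whose inclusions are the maps $[\alpha]$. The components of $c_\Phi$ therefore give a coefficient decomposition. If $\V$ is complete, apply Theorem~\ref{thm:main} to the derivator $J\mapsto\V^J$. Limits entered the proof only in producing the right adjoint $G$ in Lemma~\ref{lem:dual}. In $\V$ we can take $(GU)_{b,a}$ to be the internal hom from $X_a$ to $U_b$, so completeness is unnecessary.
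\end{proof}

The same argument applies to ordinary closed, locally cocomplete bicategories with a cocontinuous shadow valued in a cocomplete semi-additive category. We end with a case in which a dual basis can be written down at once.

\begin{eg}
With $\V$ as above, let $A$ be a finite monoid, regarded as a category with one object. Suppose that $\lambda=\sum_m\lambda_mm$ is a linear combination of its elements, with coefficients in $\V(\I,\I)$, such that $\sum_m\lambda_m=1$ and $n\lambda=\lambda=\lambda n$ for all $n\in A$. Let $\Phi$ and $\Psi$ be constant at $\I$, so that $\Phi\Psi=\I$, and put $\eta=\id$ and $\ep=\sum_m\lambda_m\widehat m$. The invariance of $\lambda$ says that $\ep$ is a map of profunctors. By Lemma~\ref{lem:action}, the equation $\sum_m\lambda_m=1$ says that $(\Psi,\eta,\ep)$ is a dual basis. Its coefficient vector is $\sum_m\lambda_m[m]$, so Theorem~\ref{thm:factor} gives
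\[\tr(\colim(f))=\sum_m\lambda_m\tr(f\circ X_m).\]
For a finite group of invertible order, take $\lambda$ to be the average of its elements; this is the orbit-counting formula from the introduction. For the monoid generated by an idempotent, take $\lambda$ to be that idempotent; this gives the trace on a retract.
\end{eg}

\begin{thebibliography}{CCRY22}

\bibitem[CCRY22]{CCRY22}
Shachar Carmeli, Bastiaan Cnossen, Maxime Ramzi, and Lior Yanovski.
\newblock Characters and transfer maps via categorified traces.
\newblock arXiv:2210.17364, 2022.

\bibitem[Gal14]{Gal14}
Martin Gallauer Alves de Souza.
\newblock Traces in monoidal derivators, and homotopy colimits.
\newblock {\em Adv. Math.}, 261:26--84, 2014. arXiv:1303.0153.

\bibitem[GPS14]{GPS14}
Moritz Groth, Kate Ponto, and Michael Shulman.
\newblock The additivity of traces in monoidal derivators.
\newblock {\em J. K-Theory}, 14(3):422--494, 2014. arXiv:1212.3277.

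\bibitem[Gro13]{Gro13}
Moritz Groth.
\newblock Derivators, pointed derivators and stable derivators.
\newblock {\em Algebr. Geom. Topol.}, 13(1):313--374, 2013.

\bibitem[May01]{May01}
J.~P. May.
\newblock The additivity of traces in triangulated categories.
\newblock {\em Adv. Math.}, 163(1):34--73, 2001.

\bibitem[MS06]{MS06}
J.~P. May and J.~Sigurdsson.
\newblock {\em Parametrized homotopy theory}, volume 132 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, 2006.

\bibitem[PS13]{PS13}
Kate Ponto and Michael Shulman.
\newblock Shadows and traces in bicategories.
\newblock {\em J. Homotopy Relat. Struct.}, 8(2):151--200, 2013. arXiv:0910.1306.

\bibitem[PS16]{PS16}
Kate Ponto and Michael Shulman.
\newblock The linearity of traces in monoidal categories and bicategories.
\newblock {\em Theory Appl. Categ.}, 31(23):594--689, 2016.
\newblock Section numbers refer to the June 2014 version of arXiv:1406.7854.

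\bibitem[Ram21]{Ram21}
Maxime Ramzi.
\newblock The additivity of traces in stable $\infty$-categories.
\newblock arXiv:2109.01512, 2021.

\end{thebibliography}

\end{document}
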